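\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{\textbf{Prime $\Q$-Fano Threefolds beyond Codimension Four via Anticanonical $K3$ Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion, checked entirely on a smooth anticanonical $K3$ surface, for contracting a threefold to a Fano threefold after flops. Every quasi-smooth $\Q$-Fano threefold with a quasi-smooth anticanonical $K3$ surface arises in this way. The criterion needs no equations of the Fano threefold, so it applies in any codimension. We use it to construct prime $\Q$-Fano threefolds of codimension five, six and seven in $44$ classes of the graded ring database. We also realize $283$ Hilbert series of genus zero by Fano threefolds with canonical singularities.
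\end{abstract}

\section{Introduction}

\subsection{Background}

All varieties are defined over $\C$. A \emph{$\Q$-Fano threefold} is a projective threefold $X$ with terminal singularities and ample $-K_X$. It is \emph{prime} if $-K_X$ generates the Weil divisors modulo numerical equivalence. Its genus is $g=h^0(-K_X)-2$. We write ${\rm ac}_X$ for the codimension of the embedding given by minimal generators of $R(X)=\bigoplus_n H^0(X,-nK_X)$.

The graded ring database lists $39550$ possible Hilbert series of $R(X)$, each determined by a genus and a basket of singularities \cite{ABR,GRDB}. The basic problem is to decide which of them occur. In codimension at most three, examples come from the structure theorems for Gorenstein ideals. In codimension four they come from unprojection \cite{BKR,Tay} and from key varieties \cite{CD,Tak1,Tak2}. Our starting point is \cite{Tak2}, where Takagi obtains eight classes from a key variety with nine equations, and checks their singularities on an anticanonical $K3$ surface.

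Much less is known in higher codimension. The known prime examples include the smooth ones and those of Gorenstein index two in \cite{Tak0}. Further Fano threefolds, with no restriction on the Picard number, are constructed in \cite{Heu,Pet}. The survey \cite{Sur} also reports unprojections in codimension at least five by Brown and Ducat, with which we have not been able to compare our list.

In this paper we let the $K3$ surface control the whole construction, so that we never have to write down the equations of $X$.

\subsection{Anticanonical triples and the hypersurfaces $Y$}

\begin{defn}\label{def:triple}
An \emph{anticanonical triple} $(W,S,\Delta)$ consists of a projective $\Q$-factorial threefold $W$ with Gorenstein terminal singularities, a smooth $K3$ surface $S\in|-K_W|$, and a $\Q$-divisor $\Delta=\sum m_iD_i$ with $D_i$ prime and $0<m_i<1$, such that:
\begin{enumerate}
\item[(a)] the restrictions $E_i=D_i|_S$ are distinct prime divisors of $S$;
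\item[(b)] $A=(S+\Delta)|_S$ is nef and big, and $A\cdot E_i=0$ for all $i$.
\end{enumerate}
\end{defn}

Our main examples of triples will be resolutions of the following hypersurfaces. Their equations are modelled on Tate's normal form for multiplicative reduction \cite{Tate}.

\begin{defn}\label{def:Y}
Let $x_0,x_1,z,x,y$ be coordinates of $\PP(1,1,k,e,e')$, where $e'=k+e+1$ in \emph{Type I} and $e'=e$ in \emph{Type II}. Take the type, $(k,e)$ and $(s_1,s_2,s_3)$ from Table \ref{tab:X}, where omitted $s_i$ are zero. Put
\[
z_i=\begin{cases}1&\text{if }s_i=0,\\ x_1&\text{if $s_i=1$ is written as }1^*,\\ z+c_i(x_0,x_1)&\text{otherwise,}\end{cases}
\]
with general forms $c_i$ of degree $k$, and put $Z=z_1z_2z_3$. Let $Y$ be the hypersurface of degree $k+e+e'+1$ defined by
\[
F=Q+Z_xxg_1+Z_yyg_2+Z_xZ_yg_0.
\]
In Type I we set
\[
Q=y^2+xyh+Zx^2f,\qquad Z_x=\prod z_i^{\lceil s_i/2\rceil},\qquad Z_y=\prod z_i^{\lfloor s_i/2\rfloor}.
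\]
In Type II we set
\begin{gather*}
Q=xy(x+y)a+z_1y(x+y)q_1+z_2x(x+y)q_2+z_3xyq_3,\\
Z_x=z_1^{\lfloor s_1/2\rfloor}z_2^{\lceil s_2/2\rceil}z_3^{s_3/2},\qquad
Z_y=z_1^{\lceil s_1/2\rceil}z_2^{\lfloor s_2/2\rfloor}z_3^{s_3/2}.
\end{gather*}
The coefficients $h,f,a,q_i,g_i$ are general forms of the appropriate degrees.
\end{defn}

In every case of Table \ref{tab:X}, all these degrees are nonnegative and $\deg g_1,\deg g_2\ge1$. By adjunction, $-K_Y=\cO_Y(1)$.

\subsection{Main Theorems}

We write $(b,r)$ for the singularity $\frac1r(1,-1,b)$, where $b\le r/2$ is prime to $r$.

\begin{thm}\label{thm:contr}
Let $(W,S,\Delta)$ be an anticanonical triple.
\begin{enumerate}
\item[(1)] After finitely many flops disjoint from $S$, a multiple of $S+\Delta$ defines a birational morphism $\varphi\colon W\to X$ onto a Fano threefold with canonical singularities. It contracts every $D_i$, and $K_W=\varphi^*K_X+\Delta$. If $\theta\in R(X)_1$ is the equation of $S$, then
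\[
R(X)/(\theta)=R(S,A):=\bigoplus_{n\ge0}H^0(S,\lfloor nA\rfloor).
\]
\item[(2)] If $\Cl W$ is generated by $S$ and the $D_i$, then $X$ is a prime $\Q$-Fano threefold with $\Cl X=\Z K_X$.
\end{enumerate}
Conversely, every quasi-smooth $\Q$-Fano threefold with a quasi-smooth anticanonical $K3$ surface arises as in $(1)$ from a triple with $W$ smooth. It arises as in $(2)$ if $\Cl X=\Z K_X$.
\end{thm}

\begin{thm}\label{thm:main}
For each of the $44$ cases of Table $\ref{tab:X}$, the hypersurface $Y$ is birational to a prime $\Q$-Fano threefold $X$ with $\Cl X=\Z K_X$ and with the listed genus and codimension. The non-Gorenstein points of $X$ are exactly the quotient singularities in the listed basket.
\end{thm}

\begin{table}[ht]
\centering\scriptsize
\caption{The prime $\Q$-Fano threefolds $X$. In a basket, $r$ means $(1,r)$ and $r'$ means $(2,r)$.}\label{tab:X}
\renewcommand{\arraystretch}{1.25}
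\begin{tabular}{|c|c|l|c|l|c|}\hline
Type&$(k,e)$&$(s_1,s_2,s_3)$&$g$&Baskets of $X$&${\rm ac}_X$\\\hline\hline
I&$(1,1)$&$(5),(4,1),(3,2)$&2&$\{6\},\{2,5\},\{3,4\}$&5\\
&&$(5,1),(3,3)$&2&$\{2,6\},\{4,4\}$&6\\
&$(2,2)$&$(5)$&0&$\{2,2,2,2,7\}$&5\\
&$(2,4)$&$(5),(6),(7)$&0&$\{2,2,2,r\}$, $r=9,10,11$&$5,6,7$\\
&$(3,5)$&$(5)$&0&$\{3,3,10\}$&5\\
&$(4,6)$&$(5)$&0&$\{2,4,11\}$&5\\
&$(5,7)$&$(5)$&0&$\{5',12\}$&5\\
&$(6,8)$&$(5)$&0&$\{2,3,13\}$&5\\
&$(2,3)$&$(5),(4,1),(3,2)$&0&$\{2,2,3,8\},\{2,2,4,7\},\{2,2,5,6\}$&5\\
&&$(5,1),(3,3)$&0&$\{2,2,4,8\},\{2,2,6,6\}$&6\\
&&$(4,1^*),(5,1^*)$&0&$\{2,5',7\},\{2,5',8\}$&$5,6$\\
&$(3,4)$&$(5),(4,1),(3,2)$&0&$\{3,4,9\},\{3,5,8\},\{3,6,7\}$&5\\
&&$(4,1^*),(5,1^*)$&0&$\{7',8\},\{7',9\}$&$5,6$\\
&$(4,5)$&$(5),(4,1),(3,2)$&0&$\{2,5,10\},\{2,6,9\},\{2,7,8\}$&5\\\hline
II&$(1,1)$&$(4),(3,1),(2,2),(1,1,2)$&3&$\{5\},\{2,4\},\{3,3\},\{2,2,3\}$&5\\
&$(2,3)$&$(4),(3,1)$&0&$\{2,3,3,7\},\{2,3,4,6\}$&5\\
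&&$(2,2),(1,1,2)$&0&$\{2,3,5,5\},\{2,4,4,5\}$&5\\
&&$(1^*,3),(1^*,1,2)$&0&$\{5',3,6\},\{5',4,5\}$&5\\
&&$(1^*,4),(1^*,2,2)$&0&$\{5',3,7\},\{5',5,5\}$&6\\
&$(3,4)$&$(4),(3,1)$&0&$\{4,4,8\},\{4,5,7\}$&5\\
&&$(2,2),(1,1,2)$&0&$\{4,6,6\},\{5,5,6\}$&5\\\hline
\end{tabular}
\end{table}

We know of no earlier prime example in any of these classes. Twenty-seven of them have genus zero and codimension five, where the database has $63$ candidates \cite[Table 1]{GRDB}. By Sano's theorem \cite{Sano}, each $X$ deforms to a quasi-smooth threefold.

\begin{thm}\label{thm:can}
Let $\cB$ be a basket with
\[
\sum_{\cB}\lceil r/2\rceil\le8\qquad\text{and}\qquad d:=-2+\sum_{\cB}\frac{b(r-b)}r>0.
\]
Then there is a rational Fano threefold with canonical singularities, genus zero and basket $\cB$.
\end{thm}

The second condition is necessary, since $d$ is the anticanonical degree. Of the $376$ baskets satisfying the first condition, $93$ have $d\le0$, so the theorem realizes $283$ Hilbert series.

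We do not solve the classification problem. We do not claim that the families of Theorem \ref{thm:main} exhaust their classes, and we prove no non-existence result.

\subsection{Structure of the paper}

Section \ref{sec:pre} collects facts on $K3$ surfaces and quotient singularities, and Section \ref{sec:contr} proves Theorem \ref{thm:contr}. We determine the singular locus of $Y$ in Section \ref{sec:sing} and generators of its class group in Section \ref{sec:cl}. Theorems \ref{thm:main} and \ref{thm:can} are proved in Sections \ref{sec:main} and \ref{sec:can}.

\section{Preliminary results}\label{sec:pre}

Let $N$ be a divisor on a smooth $K3$ surface $S$. Let $A=N+\sum m_iE_i$ be a nef and big $\Q$-divisor with $A\cdot E_i=0$ for all $i$. By the Hodge index theorem, the $E_i$ form an ADE configuration of $(-2)$-curves. We call a connected component a \emph{chain of type $(b,r)$} if it is a chain of $r-1$ curves whose coefficients, read from one of its ends, are the fractional parts $\{jb/r\}$ for $1\le j<r$. Put $S^\circ=S\setminus\bigcup E_i$.

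\begin{lem}\label{lem:K3}
$(1)$ For $n\in\Z$ we have
\[
H^0(S^\circ,nN)=H^0(S,\lfloor nA\rfloor)=H^0(S,\lceil nA\rceil).
\]
This space is zero for $n<0$, and $R(S,A)$ is finitely generated.

$(2)$ Suppose that the $E_i$ form chains whose types make up the basket $\cB$. Then for $n\ge1$
\begin{equation}\label{eq:RR}
\dim R(S,A)_n=2+\frac{n^2A^2}2-\sum_{\cB}\frac{\overline{nb}\,(r-\overline{nb})}{2r},
\end{equation}
where the bar denotes the residue modulo $r$.
\end{lem}

\begin{proof}
Let $\pi$ contract the $E_i$. Then $A=\pi^*\pi_*N$, so all three spaces equal $H^0(n\pi_*N)$. A nef and big divisor on a $K3$ surface is semiample, and (1) follows.

For (2), the Kawamata--Viehweg theorem gives $h^0(\lceil nA\rceil)=2+\lceil nA\rceil^2/2$. The divisor $\lceil nA\rceil-nA$ is orthogonal to $A$, and its part on a chain of type $(b,r)$ has square $-\overline{nb}(r-\overline{nb})/r$.
\end{proof}

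By the plurigenus formula \cite[(10.3)]{YPG}, the right side of \eqref{eq:RR} equals $h^0(-nK)-h^0(-(n-1)K)$ for a Fano threefold of degree $A^2$ and basket $\cB$.

The next lemma describes the economic resolution \cite[(5.7)]{YPG}.

\begin{lem}\label{lem:econ}
Write the singularity $(b,r)$ as $\frac1r(1,a,r-a)$, and let $T$ be the zero locus of the first coordinate. There is a projective toric resolution with the following properties.
\begin{enumerate}
\item[(1)] The strict transform $S$ of $T$ is the minimal resolution of $T$, and $K+S$ is the pull-back of $K+T$.
\item[(2)] There are $r-1$ exceptional divisors, and each cuts out one exceptional curve on $S$. With the discrepancies as coefficients, these curves form a chain of type $(b,r)$.
\item[(3)] The strict transform of either of the other coordinate planes cuts out one curve on $S$. This curve meets the chain once, transversally, in an end component.
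\end{enumerate}
\end{lem}

\begin{proof}
The blow-up with weights $\frac1r(1,a,r-a)$ has discrepancy $1/r$, which is also the multiplicity of $T$. Its exceptional divisor meets the strict transform of $T$ in one curve. The new singular points have indices $a$ and $r-a$, and at each of them the pair has the same form as before. Iterating gives the economic resolution, whose discrepancies are $1/r,\dots,(r-1)/r$. Their order along the chain is determined by the local class of $-K|_T$. Assertion (3) holds because everything is toric.
\end{proof}

\section{Contraction of anticanonical triples}\label{sec:contr}

Let $(W,S,\Delta)$ be an anticanonical triple. Put $H=S+\Delta$ and $N=S|_S$. Since $S$ is a smooth Cartier divisor, $W$ is smooth near $S$. Moreover, $S+\sum D_i$ has simple normal crossings there.

\begin{prop}\label{prop:nef}
After finitely many flops disjoint from $S$, the divisor $H$ is nef and big.
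\end{prop}

\begin{proof}
Suppose that $H$ is negative on an extremal ray $\rho$ of $\overline{NE}(W)$. This cone is the sum of $\overline{NE}(W)_{S\ge0}$ and the closed cone spanned by the curves in $S$. Since $H|_S$ is nef, we get $S\cdot\rho\ge0$, and hence $\Delta\cdot\rho<0$.

Thus $\rho$ is negative for the klt pair $(W,\varepsilon\Delta)$, where $0<\varepsilon\ll1$, and it can be contracted. The exceptional locus lies in some $D_j$. No curve of $S$ is contracted, because $H|_S$ is nef.

Assume that $S\cdot\rho>0$. Then $\rho$ is $K_W$-negative. A $\Q$-factorial Gorenstein terminal threefold has no small $K$-negative extremal contraction \cite{Cut}, so $D_j$ is contracted. Its image is a curve, because $E_j$ is not contracted. A general fibre $C$ satisfies $S\cdot C=1$, $D_j\cdot C=-1$ and $D_i\cdot C\ge0$ for $i\ne j$. Hence
\[
H\cdot C\ge1-m_j>0,
\]
which is a contradiction.

Therefore $S\cdot\rho=0$, and the exceptional locus is disjoint from $S$. Since $D_j$ meets $S$, the contraction is small. Its flop is again an anticanonical triple, unchanged near $S$. These are $\Delta$-flops, so the process terminates \cite[6.14, 6.15, 6.19]{KM}. At the end $H$ is nef, and $H^3\ge H^2\cdot S=A^2>0$.
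\end{proof}

From now on we assume that $H$ is nef. Put $W^\circ=W\setminus\bigcup D_i$ and $R_n=H^0(W^\circ,nS)$ for $n\in\Z$. Let $\theta\in R_1$ be the equation of $S$.

\begin{prop}\label{prop:ring}
The ring $R=\bigoplus R_n$ satisfies $R/(\theta)=R(S,A)$. Moreover, $R_n=0$ for $n<0$, and $R_n=H^0(W,\lceil nH\rceil)$ for $n\ge0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:K3}, restriction to $S^\circ$ gives an exact sequence
\[
0\to R_{n-1}\xrightarrow{\ \theta\ }R_n\to H^0(S,\lceil nA\rceil).
\]
An element of negative degree is therefore divisible by every power of $\theta$, so it is zero. It follows that $R_0=\C$.

Let $n\ge1$. Take a log resolution $\mu\colon\widetilde W\to W$ of $S+\Delta$ which is an isomorphism near $S$. Then $K_{\widetilde W}+S\sim G$, where $G$ is $\mu$-exceptional. By the Kawamata--Viehweg theorem, $H^1(K_{\widetilde W}+\lceil n\mu^*H\rceil)=0$. Hence
\[
H^0(\widetilde W,G+\lceil n\mu^*H\rceil)\to H^0(S,\lceil nA\rceil)
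\]
is surjective. Pushing forward, we see that the subspace $H^0(W,\lceil nH\rceil)$ of $R_n$ maps onto $H^0(S,\lceil nA\rceil)$. By induction this subspace also contains $\theta R_{n-1}$, so it equals $R_n$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:contr}$]
(1) By Proposition \ref{prop:ring}, $R$ is finitely generated. A nef and big divisor with finitely generated section ring is semiample \cite[Thm.~2.3.15]{Laz}. So a multiple of $H$ defines a birational morphism $\varphi\colon W\to X$ onto a normal variety.

We have $\dim R_n=\sum_{j\le n}\dim R(S,A)_j\sim A^2n^3/6$. Therefore $H^3=A^2=H^2\cdot S$, that is, $H^2\cdot\Delta=0$. Thus every $D_i$ is contracted.

It follows that $-K_X\sim\varphi_*S=\varphi_*H$ is ample, with pull-back $H$. This gives $K_W=\varphi^*K_X+\Delta$, so $X$ is canonical. Since the $D_i$ are exceptional, we have
\[
R_n\subset H^0(X,-nK_X)=H^0(W,\lfloor nH\rfloor)\subset R_n.
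\]
Hence $R(X)=R$.

(2) The class $H$ and the exceptional prime divisors are linearly independent in $\Cl W$. By the hypothesis on $\Cl W$, the $D_i$ are therefore the only exceptional divisors. So $\Cl X=\Z K_X$, and in particular $X$ is $\Q$-factorial. It is terminal because $W$ is terminal and all $m_i$ are positive.

For the converse, apply Lemma \ref{lem:econ} at every singular point of $X$, and let $\Delta$ be the discrepancy divisor.
\end{proof}

\begin{prop}\label{prop:quot}
Suppose that the $E_i$ form chains whose types make up $\cB$, and that $A$ is positive on all other curves of $S$. Then the non-Gorenstein points of $X$ are exactly the quotient singularities in $\cB$.
\end{prop}

\begin{proof}
The divisor $K_X$ is trivial off $\overline S=\{\theta=0\}={\rm Proj}\,R(S,A)$. This surface is obtained from $S$ by contracting the chains. At the image of a chain of type $(b,r)$, the polarization has class $\pm b$, so it generates the local class group $\Z/r$.

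Hence ${\rm Spec}\,R(S,A)$ is smooth off its vertex. It is a Cartier divisor in ${\rm Spec}\,R(X)$, so $X$ is quasi-smooth along $\overline S$. The orbifold coordinates at such a point are the two coordinates of $\overline S$ together with $\theta$. Their weights are $(1,-1,b)$.
\end{proof}

\section{Singular locus of $Y$}\label{sec:sing}

Put $T=Y\cap\{x_0=0\}$. For $s_i\ge2$, let $\Gamma_i$ be the line $\{z_i=x=y=0\}$, and let $o_i$ be the point $\Gamma_i\cap T$.

\begin{prop}\label{prop:sing}
\begin{enumerate}
\item[(1)] The surface $T$ is quasi-smooth off the points $o_i$. The non-Gorenstein points of $Y$ are the quotient singularities in Table $\ref{tab:Y}$.
\item[(2)] In suitable analytic coordinates $(\tilde u,\tilde v,z_i,x_0)$ at $o_i$, the equation of $Y$ is $\tilde u\tilde v=z_i^{s_i}$.
\item[(3)] The threefold $Y\setminus T$ has only cDV singularities, and all but finitely many of them lie on the $\Gamma_i$.
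\end{enumerate}
\end{prop}

\begin{table}[ht]
\centering\small
\caption{The hypersurfaces $Y$. A star marks the cases involving $1^*$.}\label{tab:Y}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|l|}\hline
Type&$(k,e)$&$F_0$&Basket of $Y$\\\hline\hline
I&$(1,1)$&$y^2+x^3y+z^6$&$\emptyset$\\
&$(2,2)$&$y^2+zx^4+z^5$&$\{2,2,2,2,2\}$\\
&$(2,4)$&$y^2+zx^3+z^7$&$\{2,2,2,4\}$\\
&$(3,5)$&$y^2+zx^3+z^6$&$\{3,3,5\}$\\
&$(4,6)$&$y^2+zx^3+z^4x$&$\{2,4,6\}$\\
&$(5,7)$&$y^2+zx^3+x_1z^5$&$\{5',7\}$\\
&$(6,8)$&$y^2+zx^3+z^5$&$\{2,3,8\}$\\
&$(2,3)$&$y^2+x^2y+z^6$&$\{2,2,3,3\}$\\
&$(2,3)^*$&$y^2+x^2y+z^3y+x_1zx^3$&$\{2,2,3,3\}$\\
&$(3,4)$&$y^2+x^2y+z^4x$&$\{3,4,4\}$\\
&$(3,4)^*$&$y^2+x^2y+x_1z^5$&$\{3,4,4\}$\\
&$(4,5)$&$y^2+x^2y+z^5$&$\{2,5,5\}$\\\hline
II&$(1,1)$&$xy(x+y)(x-y)+z^4$&$\emptyset$\\
&$(2,3)$&$xy(x+y)+z^3(x-y)$&$\{2,3,3,3\}$\\
&$(2,3)^*$&$xy(x+y)+z^3x+x_1z^4$&$\{2,3,3,3\}$\\
&$(3,4)$&$xy(x+y)+z^4$&$\{4,4,4\}$\\\hline
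\end{tabular}
\end{table}

\begin{proof}
We fix the $z_i$ and let $Y$ move in the linear system $\Lambda$ spanned by the polynomials $F$.

\smallskip\noindent\emph{The locus $x_0=x_1=0$.} For a special choice of coefficients, $F$ is congruent to the polynomial $F_0$ of Table \ref{tab:Y}. The congruence is modulo $(x_0,x_1)$, or modulo $(x_0,x_1^2)$ if $F_0$ involves $x_1$. The hypersurface $\{F_0=0\}\subset\C^4$ is smooth along $x_1=0$ off the origin.

So a general $T$, and hence $Y$, is quasi-smooth along $x_0=x_1=0$. This locus contains every point with nontrivial stabilizer. The basket is therefore that of a general hypersurface of the same degree, and it can be read off from $F_0$.

\smallskip\noindent\emph{A normal form.} For $s_i\ge1$ we choose coordinates $(u,v)$ as follows. In Type I, take $(u,v)=(y,x)$. In Type II, take $(x,y)$, $(y,x)$, $(x+y,-x)$ for $i=1,2,3$ respectively. Put $\Pi_i=\{z_i=u=0\}$.

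On the charts $x_0=1$ and $x_1=1$, the base locus of $\Lambda$ is the union of the planes $\Pi_i$. By Bertini's theorem we only need to work along them. With $s=s_i$, $m=\lfloor s/2\rfloor$ and $m'=\lceil s/2\rceil$, we have
\begin{equation}\label{eq:nf}
F=\alpha u^2+\beta uv+\gamma z_iv^2+\delta z_i^mu+\epsilon z_i^{m'}v+\zeta z_i^s.
\end{equation}
In Type I, $(\alpha,\beta,\gamma)=(1,h,fZ/z_i)$. In Type II with $i=1$,
\[
(\alpha,\beta,\gamma)=\bigl(z_2q_2,\ (x+y)a+z_1q_1+z_2q_2+z_3q_3,\ q_1\bigr),
\]
and the cases $i=2,3$ are the same up to signs and a permutation of indices. The coefficients $\delta,\epsilon,\zeta$ come from $g_1,g_2,g_0$. On either chart the following hold.
\begin{enumerate}
\item[(i)] As $Y$ varies, $\beta$ has no base point on $\Pi_i$, because $z_1,z_2,z_3$ have no common zero.
\item[(ii)] At a point of $\Pi_i$ where no other $z_j$ vanishes, the values of $\alpha,\dots,\zeta$ can be prescribed independently, except that $\alpha=1$ in Type I.
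\end{enumerate}
The singular points on $\Pi_i$, whether of $Y$ or of $T$, are the common zeros of $G=\partial F/\partial u$ and $K=\partial F/\partial z_i$. On $\Pi_i$ we have
\[
(G,K)=\begin{cases}(\beta v+\delta,\ \gamma v^2+\epsilon v+\zeta)&s=1,\\
(\beta v,\ v(\gamma v+\epsilon))&s=2,\\
(\beta v,\ \gamma v^2)&s\ge3.\end{cases}
\]

\smallskip\noindent\emph{The surface $T$ on the chart $x_1=1$.} No other $z_j$ vanishes on the affine line $\Pi_i\cap T$. By (ii), for general $Y$ the only singular point on this line is $o_i$, which occurs when $s\ge2$. Moreover $\beta(o_i)\ne0$. This proves (1).

By the Morse lemma with parameters, $F=\tilde u\tilde v+\phi(x_0,z_i)$ near $o_i$, where $\phi$ is the critical value of $F$ as a function of $(u,v)$. Substituting $u=z_i^{m'}u'$ and $v=z_i^mv'$ in \eqref{eq:nf}, we get
\[
F=z_i^s\bigl(z_i^{m'-m}\alpha u'^2+\beta u'v'+z_i^{1+m-m'}\gamma v'^2+\delta u'+\epsilon v'+\zeta\bigr).
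\]
At $x_0=z_i=0$, the bracket is a quadratic polynomial in $(u',v')$ with nondegenerate quadratic part. Its critical value is nonzero for general $\zeta$. Hence $\phi$ is $z_i^s$ times a unit, which proves (2).

\smallskip\noindent\emph{The chart $x_0=1$.} By (ii), $G=K=0$ has only finitely many solutions off $\Gamma_i$ and off the curves $\Pi_i\cap\{z_j=0\}$, $j\neq i$. By (i), $G$ does not vanish identically on any component of these curves. This proves the finiteness in (3).

Suppose that $G|_{\Pi_i}$ or $K|_{\Pi_i}$ has nonzero differential at a singular point. Since $F$ vanishes on $\Pi_i$, its Hessian then has rank at least two, and the point is of type $cA$.

Let $s=1$. The system of curves $\{G=0\}\subset\Pi_i$ has base points only where $v=0$ and a factor $z_j$ of $\delta$ vanishes. At such a point $\partial G/\partial v=\beta\ne0$. So the general curve is smooth, and every singular point is of type $cA$.

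Let $s\ge2$. The curve $\{G=0\}$ is smooth except at the finitely many points $\beta=v=0$. By (i) and (ii), we may assume that $\alpha\gamma\epsilon\ne0$ at these points. If $s=2$, then $K|_{\Pi_i}$ has nonzero differential there. If $s\ge3$, the quadratic part of $F$ is $u(\alpha u+cz_i)$ for a constant $c$. The cubic part of $F|_{u=0}$ is $z_i(\gamma v^2+\cdots)$, which is not a cube. So the point is of type $cA$ if $c\ne0$, and of type $cD$ if $c=0$.
\end{proof}

In particular, $Y$ is normal with canonical singularities, and $T$ is a $K3$ surface with Du Val singularities.

\section{Divisor class group of $Y$}\label{sec:cl}

We use the following theorem of Ravindra and Srinivas \cite[Thm.~1]{RS}. Let $P$ be a normal projective variety of dimension at least four, and let $P'$ be a general member of a base point free ample linear system on $P$. Then $\Cl P\to\Cl P'$ is an isomorphism.

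\begin{prop}\label{prop:cl}
The group $\Cl Y$ is generated by $K_Y$ and the planes $\Pi_i$.
\end{prop}

\begin{proof}
The system $\Lambda$ is free on $U=\{x_0Z\ne0\}\subset\C^4$. Put $\xi=x/Z_y$ and $\eta=y/Z_x$. After division by $Z_xZ_y$, the system contains the functions
\[
1,\quad\xi,\quad\eta,\quad x_1\xi,\quad x_1\eta.
\]
Off $\{x=y=0\}$, the fibres of the associated morphism therefore have dimension at most one. So every prime divisor of $U$ has an image of dimension at least two.

The system also contains $z\xi\eta$ in Type I, and $\xi\eta(\xi Z_y+\eta Z_x)$ in Type II. These functions depend on $z$ when $x_1,\xi,\eta$ are fixed and general. Hence the morphism is generically finite.

Let $P$ be the normalization of the closure of the image in the function field of $U$. Let $U'\subset U$ be the largest open set on which $U\to P$ is an open immersion. By the theorem above, $\Cl U'\to\Cl(Y\cap U')$ is surjective. Since $\Cl U'=0$, we get $\Cl(Y\cap U')=0$.

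The divisors of $Y\cap U$ lying outside $U'$ are the components of the $Y\cap B$, where $B\subset U\setminus U'$ is a prime divisor. By Bertini's theorem, each $Y\cap B$ is irreducible and reduced. It is principal because $B$ is. Thus $\Cl(Y\cap U)=0$, and $\Cl Y$ is generated by $T$ and the components of the divisors $\{z_i=0\}$.

It remains to see that the residual divisor $\{z_i=0\}-\Pi_i$ is prime. In Type I it is the plane
\[
\Pi_i'=\{z_i=y+xh+Z_yg_2=0\}.
\]
In Type II, with $i=1$ say, it is a general member of a linear system on the weighted projective space $\{z_1=0\}$. This system contains $y(x+y)a$, $z_2(x+y)q_2$ and $z_3yq_3$. It has no fixed component, and it is not composed with a pencil because $z_2/y$ and $z_3/(x+y)$ are algebraically independent. So Bertini's theorem applies again. The cases $i=2,3$ are the same.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

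\subsection{General strategy}

In Type I with $s_2\ge1$, we replace $\Pi_2$ by the residual plane $\Pi_2'$, and we keep the name $\Pi_2$. Proposition \ref{prop:cl} remains true. The curves $\ell_i=\Pi_i\cap T$ are now pairwise disjoint in both types. Indeed, they could meet only on $x_0=x_1=z=0$, and there they pass through different points.

Take a projective $\Q$-factorial terminalization of $Y$, and resolve its quotient points by Lemma \ref{lem:econ}. Call the result $W$. Let $S\in|-K_W|$ be the strict transform of $T$, and put $N=S|_S$. Let $\mathcal D$ consist of the exceptional divisors of $W\to Y$ and the strict transforms of the $\Pi_i$. By Proposition \ref{prop:cl}, $S$ and $\mathcal D$ generate $\Cl W$. We prove three claims.
\begin{description}
\item[(A)] The surface $S$ is smooth, and the members of $\mathcal D$ restrict to distinct prime divisors of $S$.
\item[(B)] There is a divisor $\Delta$ with components $\mathcal D$ such that $(W,S,\Delta)$ is an anticanonical triple. It satisfies the hypotheses of Proposition \ref{prop:quot} for the basket in Table \ref{tab:X}.
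\item[(C)] The minimal number of generators of $R(S,A)$ is $3+\sum s_i$ in Type I and $4+\sum s_i$ in Type II. Its degree one part is $H^0(T,\cO(1))$.
\end{description}
By (A), (B) and Theorem \ref{thm:contr}, we obtain a prime $\Q$-Fano threefold $X$ with the required singularities. By (C), it has the same genus as $Y$, and ${\rm ac}_X$ equals $\sum s_i$ in Type I and $1+\sum s_i$ in Type II. This is the assertion of the theorem.

\subsection{Proof of Claims (A), (B), (C)}

\noindent\textbf{Claim (A).} No crepant divisor is centred at a cDV point \cite[\S5.3]{KM}. By Proposition \ref{prop:sing}, all exceptional divisors of the terminalization therefore dominate one of the $\Gamma_i$.

Near $o_i$, the threefold $Y$ is the product of an $A_{s_i-1}$ singularity and a disc. On the product of the minimal resolution with the disc, every exceptional curve moves in a divisor. So this resolution has no flop or small contraction over $Y$, and it coincides with the terminalization.

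The plane $\Pi_i$ is one of the two branches of $\{z_i=0\}$ along $\Gamma_i$. It meets only one end of the exceptional chain, so there is no monodromy on that chain. Thus there are $s_i-1$ divisors over $\Gamma_i$, and each cuts out one curve on $S$. These curves form a chain, and $\ell_i$ meets it at an end.

At a quotient point, $\Pi_i$ is quasi-smooth and transversal to $T$. We may therefore take it to be a coordinate plane, and Lemma \ref{lem:econ} finishes the proof.

\medskip\noindent\textbf{Claim (B).} Let $A_0$ be the pull-back of $\cO_T(1)$ to $S$. Then $A_0-N$ is the sum of the chains over the quotient points, with the coefficients of Lemma \ref{lem:econ}. We number a chain of type $(1,r)$ so that its coefficients are $1-j/r$. The degrees of $N$ on its curves are then $(1,0,\dots,0)$.

Suppose first that $z_i\ne x_1$. Then $\ell_i\simeq\PP(1,e)$ and $A_0\cdot\ell_i=1/e$. If $e=1$, then $N\cdot\ell_i=1$. If $e>1$, then $\ell_i$ passes through exactly one quotient point, which has type $(1,e)$. Since $N\cdot\ell_i$ is an integer, $\ell_i$ meets the end with coefficient $1/e$, and $N\cdot\ell_i=0$.

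In both cases, the $e-1$ curves over that point, the curve $\ell_i$, and the $s_i-1$ curves over $o_i$ form a single chain. The degrees of $N$ on it are $(1,0,\dots,0)$. We give it the coefficients $1-j/(e+s_i)$, which makes it a chain of type $(1,e+s_i)$.

Suppose next that $z_i=x_1$. Then $\ell_i\simeq\PP(k,k+1)$ joins points of types $(1,k)$ and $(1,k+1)$, and
\[
A_0\cdot\ell_i=\frac1{k(k+1)}=\frac1k+\frac k{k+1}-1.
\]
By integrality, $\ell_i$ meets the ends with coefficients $1/k$ and $k/(k+1)$, and $N\cdot\ell_i=-1$. We get a chain of $2k$ curves on which $N$ has degrees
\[
(1,0,\dots,0,-1,1,0,\dots,0),
\]
with $-1$ in the $k$-th place. We give it the coefficients $\{-2j/(2k+1)\}$, which makes it a chain of type $(2,2k+1)$.

On the remaining chains we keep the old coefficients. This defines $\Delta$, with all coefficients in $(0,1)$. By construction, $A=N+\Delta|_S$ is orthogonal to all the chains.

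The divisor $A-A_0$ is supported on the chains and has nonpositive degree on each of their curves. It is therefore effective. Since $A_0$ is positive on every curve outside the chains, so is $A$. Hence $A$ is nef and big. The two rules above turn the baskets of Table \ref{tab:Y} into those of Table \ref{tab:X}.

\medskip\noindent\textbf{Claim (C).} We pass from $A_0$ to $A$ by adding the $\sum s_i$ new curves to the chains one at a time. On the level of rings, this is a cascade of Type I unprojections in the sense of \cite{ABR}. The intermediate divisors are nef and big by the argument for (B).

Consider a step from $A'$ to $A''$, with rings $R'\subset R''$, which adds a curve $\ell$ and produces a chain of index $r$. The coefficient of $\ell$ in $A''-N$ is $1/r$. Put $(p,q)=(k,k+1)$ if $\ell=\ell_i$ with $z_i=x_1$, and $(p,q)=(1,r-1)$ otherwise. By \eqref{eq:RR}, the Hilbert series increases by
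\begin{equation}\label{eq:diff}
\frac{t^r}{(1-t^r)(1-t^p)(1-t^q)}.
\end{equation}
So there is an element $w\in R''_r\setminus R'_r$. As a section of $rN$, it has a simple pole along $\ell$. As a section of $rA''$, it vanishes nowhere on $\ell$, because $A''\cdot\ell=0$.

The ring $\bigoplus_n H^0(\ell,\lfloor nA'\rfloor|_\ell)$ is a polynomial ring on generators of degrees $p$ and $q$, and $R'$ maps onto it. For $\ell=\ell_i$, the generators are restrictions of coordinates. For a curve over $o_i$, they are the restrictions of $x_1$ and of the element $w$ from the previous step on the same chain.

Multiply lifts of the monomials in these two generators by the powers $w^n$, $n\ge1$. The products are linearly independent modulo $R'$, as one sees from their leading terms along $\ell$. By \eqref{eq:diff}, we conclude that $R''=R'[w]$.

We perform the steps in order of increasing $r$. In Type I we start with $\ell_1$, for which we may take $w=(y+xh+Z_yg_2)/z_1$. This makes the generator $y$ redundant. Apart from this one case, all earlier generators have degree at most $r$ at each step. They remain minimal generators, and $w$ is a new one, because $R'$ and $R''$ agree in degrees less than $r$.

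The ring $R(S,A_0)$ has the four minimal generators $x_1,z,x,y$, and every new generator has degree at least two. This proves (C), and with it Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:can}}\label{sec:can}

\subsection{An elliptic $K3$ surface}

Assign to each $(b,r)\in\cB$ the integer $m=\lceil r/2\rceil$. Add further integers $m=1$ until the sum is $8$. Let $a_8(t)$ be a polynomial of degree $8$ whose roots have these multiplicities, and let $a_4(t)$ be a general quartic. Let $S$ be the smooth elliptic $K3$ surface
\[
y^2=x(x^2+a_4x+a_8).
\]
Denote by $\sigma$ the zero section, by $\tau$ the section $x=y=0$, and by $\Phi$ the fibre at infinity.

Over a root of multiplicity $m$, the fibre is a cycle of curves $E_j$ with $j\in\Z/2m$. We number them so that $\tau$ meets $E_0$. Then $\sigma$ meets $E_m$. Put
\[
\Theta=\sum_{\text{cycles}}\ \sum_{|j|<m}(m-|j|)E_j,
\]
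and let $\Gamma$ be the bisection $x^2+a_4x+a_8=0$. Then
\begin{equation}\label{eq:div}
{\rm div}(x)=2\tau-2\sigma+\Theta-4\Phi,\qquad {\rm div}(y/x)=\Gamma-\sigma-\tau-2\Phi.
\end{equation}

For $(b,r)\in\cB$, put $c=r-b$. On the corresponding cycle define
\[
\omega=\sum_{-b<j<c}\omega_jE_j,\qquad
\omega_j=\begin{cases}c(b+j)/r&j\le0,\\ b(c-j)/r&j\ge0.\end{cases}
\]
Put $A=\tau+\sum_{\cB}\omega$. The fractional part of $\omega$ is a chain of type $(b,r)$, and $A$ is orthogonal to it. We also have $A^2=A\cdot\tau=d>0$. Since $A$ is effective, it is nef and big.

\subsection{The anticanonical triple}

Let $\Sigma$ be the smooth rational surface obtained as the quotient of $S$ by $y\mapsto-y$. The double cover $S\to\Sigma$ embeds $S$ as an anticanonical divisor of $V=\PP(\cO_\Sigma\oplus\cO_\Sigma(K_\Sigma))$. Its normal bundle is twice the ramification divisor $\sigma+\tau+\Gamma$. By \eqref{eq:div},
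\[
S|_S\sim4\sigma+4\tau+4\Phi\sim2\sigma+6\tau+\Theta.
\]

Say that a curve of $S$ \emph{extends} if it is the restriction of a prime divisor of the ambient threefold. Blowing up a smooth curve $C\subset S$ keeps $S$ anticanonical and subtracts $C$ from $S|_S$. Afterwards $C$ extends, and so does every curve which extended before.

The involution exchanges $E_j$ and $E_{-j}$. Pulling back curves of $\Sigma$, we see that $E_0$ and $E_m$ extend to $V$. For $0<j<m$, the sum $E_j+E_{-j}$ is likewise the restriction of a smooth prime divisor. Now blow up all the $E_j$ with $-m<j<0$. Then every component of every cycle extends, and
\[
S|_S-\lfloor A\rfloor\sim2\sigma+5\tau+\Bigl(\Theta-\sum_{\text{cycles}}\ \sum_{-m<j<0}E_j-\sum_{\cB}\lfloor\omega\rfloor\Bigr).
\]

The bracket is effective, by the following estimates.
\begin{itemize}
\item If $-b<j<0$, then $\omega_j<b+j\le m-|j|$. So $\lfloor\omega_j\rfloor\le m-|j|-1$.
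\item We have $b(c-m)/r\le b(r/2-b)/r\le r/16\le1$. If $m\le j<c$, this gives $\omega_j\le1$. Since $\omega_j$ is not an integer, $\lfloor\omega_j\rfloor=0$.
\item If $0\le j<m$, the same bound gives $\omega_j\le1+(m-j)/2$. So $\lfloor\omega_j\rfloor\le m-j$.
\end{itemize}

Thus $S|_S-\lfloor A\rfloor$ is linearly equivalent to a sum of smooth rational curves. We blow them up one after another, with multiplicities. The result is a smooth rational threefold $W$ with $S|_S\sim\lfloor A\rfloor$, to which every curve of the chains extends.

Choose one extending divisor for each of these curves, and give it the coefficient $\{\omega_j\}$. This defines an anticanonical triple. By Theorem \ref{thm:contr}(1) and \eqref{eq:RR}, it contracts to a Fano threefold with canonical singularities whose Hilbert series is that of genus zero and basket $\cB$. The Hilbert series determines the genus and the basket \cite[\S2]{GRDB}, so the theorem follows. \qed

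\end{document}
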